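\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Right Engel elements and the lower central series of groups with an identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shumyatsky, Tortora and Tota proved that the right Engel elements of a residually finite group with an identity lie in the Hirsch-Plotkin radical. We give a simpler proof, based on the Lie ring of the lower central series. Zelmanov's nilpotency theorem for Lie algebras is still used, but everything else is elementary: no dimension subgroups, powerful $p$-groups or linear groups are needed. Their theorem on varieties is also recovered.
\end{abstract}

\section{Introduction}

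For elements $x,g$ of a group $G$, put $[x,_0\, g]=x$ and $[x,_{n+1}\, g]=[[x,_n g],g]$, where $[x,g]=x^{-1}g^{-1}xg$. We call $x$ a right Engel element if every $g\in G$ satisfies $[x,_n g]=1$ for some $n$, and a right $n$-Engel element if the same $n$ serves for all $g$. The group is Engel, or $n$-Engel, when all its elements have the corresponding property. Residually finite $n$-Engel groups are locally nilpotent by a result of Wilson \cite{Wi}, while Golod's groups show that this fails for residually finite Engel groups.

By a word we mean a nontrivial element $w$ of a free group. The values of $w$ in $G$ generate the verbal subgroup $w(G)$, and $G$ satisfies an identity if $w(G)=1$ for some word $w$. A variety is a class of groups defined by a set of identities.

Our aim is to simplify the proof of the following theorem of Shumyatsky, Tortora and Tota \cite{STT}, which settled a conjecture from \cite{BMTT}.

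\begin{thmA}
If a residually finite group $G$ satisfies an identity, then every right Engel element of $G$ belongs to the Hirsch-Plotkin radical. In particular, a residually finite Engel group satisfying an identity is locally nilpotent.
\end{thmA}

Here the Hirsch-Plotkin radical is the largest locally nilpotent normal subgroup.

The proof in \cite{STT} reduces to residually-$p$ groups by a lemma of Wilson. It then applies theorems of Wilson--Zelmanov \cite{WZ} and Zelmanov \cite{Ze} to the Lie algebra of the Zassenhaus series. Nilpotency of that algebra does not imply nilpotency of the group, as the infinite dihedral group shows for $p=2$. So the way back to the group passes through powerful subgroups, a bound on the rank, Lubotzky's criterion for linearity and Gruenberg's theorem on Engel elements of linear groups. The same detour through linearity appears in recent work on right Engel elements \cite[Theorem 4.2]{MS}.

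We avoid it by reducing modulo $p$ only after forming the Lie ring $L$ of the lower central series. For a finitely generated group, nilpotency of all the algebras $L/pL$ forces the series to become stationary, by a short argument on abelian groups (Lemma \ref{primes}). The polynomial identity needed for $L/pL$ is constructed directly (Proposition \ref{identity}).

We do not reprove Zelmanov's theorem on Lie algebras, which is an external input here exactly as it is in \cite{STT}. The simplification concerns all the rest of the proof. Beyond the basic properties of $L$, the only other results we quote are two textbook facts: free groups are residually finite $p$-groups for every prime $p$ \cite[6.1.9]{Rob}, and a finite group generated by right Engel elements is nilpotent \cite[12.3.7]{Rob}.

Several of the ingredients have precedents. Zelmanov's theorem has been applied to the lower central Lie ring before, for instance under a uniform bound on the indices of ad-nilpotency \cite{SS,ASS} and in the presence of a fixed-point-free automorphism \cite[Lemma 4.1]{MS}. Proposition \ref{identity} is an analogue of \cite[Theorem 1]{WZ}, whose proof is known to extend to filtrations with factors of exponent $p$ (see \cite[Section 3]{MS}). The device of deleting variables, which we use to prove it, goes back to Higman (see \cite[Chapter 3]{Ne}). The use of $p$-th powers of derivations in Section 3 is folklore; compare \cite[Corollary 2.2]{STT} and \cite[Lemma 2.4]{KS}.

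The argument also gives a direct proof of the second theorem of \cite{STT}.

\begin{thmB}
For any word $w$ and any $n\geq 1$, the groups $G$ such that all $w$-values in $G$ are right $n$-Engel and $w(G)$ is locally nilpotent form a variety.
\end{thmB}

\section{About the Lie ring of a group with an identity}

Long commutators are left normed, both in groups and in Lie rings. An element $b$ of a Lie algebra $M$ is ad-nilpotent if the map $a\mapsto[a,b]$ is nilpotent on $M$. We say that $M$ satisfies a polynomial identity if some nonzero element of a free Lie algebra over the ground field vanishes identically on $M$. Zelmanov's theorem \cite[Theorem 1.1]{Ze} reads as follows.

\begin{thm}\label{Zelmanov}
Suppose that a Lie algebra $M=\langle a_1,\dots,a_m\rangle$ over a field satisfies a polynomial identity, and that the $a_i$ and all iterated commutators in them are ad-nilpotent. Then $M$ is nilpotent.
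\end{thm}

Let $G$ be a group with lower central series $\gamma_i=\gamma_i(G)$. Throughout the paper, $L(G)$ denotes the Lie ring
$$L(G)=\bigoplus_{i\geq 1}L_i,\qquad L_i=\gamma_i/\gamma_{i+1},\qquad
[x\gamma_{i+1},\,y\gamma_{j+1}]=[x,y]\gamma_{i+j+1},$$
where $x\in\gamma_i$ and $y\in\gamma_j$ (see \cite[Section 3.2]{Kh}). We have $L_{i+1}=[L_i,L_1]$. If $G=\langle x_1,\dots,x_m\rangle$, then the elements $x_j\gamma_2$ generate $L(G)$ and each $L_i$ is a finitely generated abelian group. For a prime $p$, the quotient $L(G)/pL(G)=\bigoplus L_i/pL_i$ is a Lie algebra over the field $\mathbb F_p$.

The first lemma takes us from these algebras back to the group.

\begin{lem}\label{primes}
Let $G$ be a finitely generated group. If $L(G)/pL(G)$ is nilpotent for every prime $p$, then $\gamma_d(G)=\gamma_{d+1}(G)$ for some $d$.
\end{lem}

\begin{proof}
Since $L_i$ is spanned by commutators of length $i$, for each prime $p$ we have $L_i=pL_i$ for all large $i$. Choose $c$ with $L_c=2L_c$. Being finitely generated, $L_c$ is then finite, say of order $e$. From $L_{i+1}=[L_i,L_1]$ we get $eL_i=0$ for all $i\geq c$. Now choose $d\geq c$ such that $L_d=pL_d$ for each of the finitely many primes $p$ dividing $e$. Then $L_d=eL_d=0$.
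\end{proof}

Next we turn an identity of the group into an identity of the Lie algebra. A group of unitriangular matrices will show that the latter is nonzero.

\begin{pro}\label{identity}
If a group $G$ satisfies an identity, then $L(G)/pL(G)$ satisfies a polynomial identity for every prime $p$.
\end{pro}

\begin{proof}
Let $w$ be a word with $w(G)=1$. Write $U_n$ for the group of upper unitriangular matrices of size $n+1$ over $\mathbb F_p$. Free groups are residually finite $p$-groups, and every finite $p$-group embeds in some $U_n$. Hence there is a least $n\geq1$ with $w(U_n)\neq 1$. The group $U=U_n$ has $\gamma_{n+1}(U)=1$ and is generated by the transvections $t_i=1+e_{i,i+1}$, $1\leq i\leq n$, which have order $p$. For each $k$, the $t_i$ with $i\neq k$ lie in a block diagonal subgroup $U_{k-1}\times U_{n-k}$, on which $w$ vanishes by the minimality of $n$.

Let $F$ be the free group on $y_1,\dots,y_n$, and define $\varphi:F\to U$ by $\varphi(y_i)=t_i$. Let $\delta_k$ be the endomorphism of $F$ that sends $y_k$ to $1$ and fixes the other generators. By the previous paragraph, $\varphi$ is nontrivial on $w(F)$, whereas each $\varphi\circ\delta_k$ is trivial on $w(F)$. Choose $v_0\in w(F)$ with $\varphi(v_0)\neq 1$ and put
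$$v_k=v_{k-1}\,\delta_k(v_{k-1})^{-1}\qquad(k=1,\dots,n).$$
As $\delta_k$ maps $w(F)$ into itself, we have $v_k\in w(F)$ and $\varphi(v_k)=\varphi(v_0)\neq 1$ for all $k$.

Consider the commutators $[z_1,\dots,z_r]$ of length $r\geq 1$ with entries in $\{y_1^{\pm1},\dots,y_n^{\pm1}\}$, where $[z_1]=z_1$. Let $N_k$ be the subgroup generated by those which involve each of $y_1,\dots,y_k$. It is normal in $F$, because $z^{-1}cz=c[c,z]$. We claim that $v_k\in N_k$. This is clear for $k=0$, as $N_0=F$. For $k\geq1$, use induction to write $v_{k-1}$ as a product of the given generators of $N_{k-1}$ and their inverses. The map $\delta_k$ erases the factors that involve $y_k$, all of which lie in $N_k$, and fixes the other factors. So $v_{k-1}$ and $\delta_k(v_{k-1})$ agree modulo $N_k$, which proves the claim.

Thus $v=v_n$ has the form $c_1^{\epsilon_1}\cdots c_s^{\epsilon_s}$, where $\epsilon_j=\pm1$ and every commutator $c_j$ involves all of $y_1,\dots,y_n$. If $c_j$ has length exactly $n$, let $\tilde c_j$ be the Lie commutator obtained from it by replacing each $y_i^{\pm1}$ with $\pm Y_i$. Summing over these $j$ gives a multilinear Lie polynomial $f(Y_1,\dots,Y_n)=\sum\epsilon_j\tilde c_j$ with integer coefficients.

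Let $H$ be any group, let $h_i\in\gamma_{d_i}(H)$, and put $d=d_1+\dots+d_n$. Every $c_j(h_1,\dots,h_n)$ lies in $\gamma_d(H)$, and it lies in $\gamma_{d+1}(H)$ when $c_j$ has length greater than $n$. Therefore in $L(H)$ we have
\begin{equation}\label{leading}
f\bigl(h_1\gamma_{d_1+1}(H),\dots,h_n\gamma_{d_n+1}(H)\bigr)=v(h_1,\dots,h_n)\,\gamma_{d+1}(H).
\end{equation}

We apply this twice. For $H=G$ the right-hand side is trivial, since $v\in w(F)$. So $f$ vanishes on homogeneous elements of $L(G)$. By multilinearity it vanishes on $L(G)$, and hence on $L(G)/pL(G)$.

For $H=U$, $h_i=t_i$ and $d_i=1$, the right-hand side is nontrivial, since $\varphi(v)\neq1$ and $\gamma_{n+1}(U)=1$. So $f$ does not vanish on $L(U)$. But $L(U)$ is a Lie algebra over $\mathbb F_p$, because its generators $t_i\gamma_2(U)$ are annihilated by $p$. Hence $f$ is nonzero in the free Lie algebra over $\mathbb F_p$.
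\end{proof}

\section{Proof of Theorem A}

The main step does not require residual finiteness.

\begin{pro}\label{stationary}
Let $K$ be a group which satisfies an identity and is generated by right Engel elements $x_1,\dots,x_m$. Then $\gamma_d(K)=\gamma_{d+1}(K)$ for some $d$.
\end{pro}

\begin{proof}
Fix a prime $p$. The Lie algebra $M=L(K)/pL(K)$ is generated by the images $a_i$ of the $x_i$. Let $b$ be a commutator of length $j\geq1$ in the $a_i$, and let $g\in\gamma_j(K)$ represent it. Choose a power $q$ of $p$ so large that $[x_i,_q\, g]=1$ for all $i$. Then the derivation $D:a\mapsto[a,b]$ of $M$ satisfies $D^q(a_i)=0$ for all $i$. In characteristic $p$ the Leibniz formula gives
$$D^q[u,u']=\sum_{r=0}^{q}\binom qr[D^ru,D^{q-r}u']=[D^qu,u']+[u,D^qu'].$$
So the kernel of $D^q$ is a subalgebra containing the generators, and $b$ is ad-nilpotent. By Proposition \ref{identity} and Theorem \ref{Zelmanov}, the algebra $M$ is nilpotent. As $p$ was arbitrary, Lemma \ref{primes} applies.
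\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Let $K$ be a subgroup generated by finitely many right Engel elements of $G$. It is residually finite, and its finite quotients are nilpotent because they are generated by right Engel elements. Hence $\bigcap_i\gamma_i(K)=1$. By Proposition \ref{stationary} this intersection equals some $\gamma_d(K)$, so $K$ is nilpotent.

It follows that the right Engel elements of $G$ generate a locally nilpotent subgroup. This subgroup is normal, so it lies in the Hirsch-Plotkin radical. When $G$ is an Engel group, it is the whole of $G$.
\end{proof}

\section{Proof of Theorem B}

Let $w=w(x_1,\dots,x_r)$ and let $y$ be a new variable. In a free group, the generator $y$ commutes only with its own powers, and neither $w$ nor a nontrivial commutator is such a power. By induction on $n$, the element $[w,_n y]$ is therefore nontrivial. Let $\mathcal V$ be the variety it defines, that is, the class of groups whose $w$-values are right $n$-Engel.

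\begin{proof}[{\bf Proof of Theorem B}]
For $m\geq1$, let $w_1,\dots,w_m$ be copies of $w$ in disjoint sets of variables. Their values in the free group of $\mathcal V$ on these $mr$ variables generate a subgroup $K_m$. Proposition \ref{stationary} provides $d=d(m)$ with $\gamma_d(K_m)=\gamma_{d+1}(K_m)$.

Let $G\in\mathcal V$. Any subgroup $K$ generated by $m$ values of $w$ in $G$ is a homomorphic image of $K_m$, so $K$ is nilpotent if and only if $\gamma_{d(m)}(K)=1$. Moreover, $w(G)$ is locally nilpotent if and only if all such subgroups $K$, for all $m$, are nilpotent. Hence the class in question is defined by $[w,_n y]\equiv1$ together with the identities
$$[w_{i_1},\dots,w_{i_{d(m)}}]\equiv1\qquad(m\geq1,\ \ 1\leq i_1,\dots,i_{d(m)}\leq m),$$
and it is a variety.
\end{proof}

\end{document}
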